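# Sharp complexity of cyclic block majorization-minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the worst-case complexity of cyclic block majorization-minimization (BMM) for constrained nonconvex problems with a block-separable nonsmooth term. Suppose there are $m\ge3$ blocks, the smooth part is $L$-smooth, the initial gap is $\Delta$, and the surrogates are $\rho$-strongly convex and $L_g$-smooth. Then, as $\varepsilon\to0$, BMM needs $\Theta((L_g+L^2\log^2m/\rho)\Delta\varepsilon^{-2})$ cycles to reach an $\varepsilon$-stationary point. With merely convex surrogates and the best diminishing trust-region radii, it needs $\Theta((L_g+L\sqrt m\log m)\Delta\varepsilon^{-2})$ cycles. For cyclic proximal gradient descent with the best constant step, the count is $(\frac2\pi\ln m+O(1))L\Delta\varepsilon^{-2}$; the previous bound was of order $\sqrt m\,L\Delta\varepsilon^{-2}$. The main tool is a sharp triangular truncation inequality for nonlinear Lipschitz maps. Our upper bounds extend to nonseparable terms and inexact steps, and improve all three parts of the main theorem of Lyu and Li.

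## 1. Setting and previous results

### 1.1 The problem and the algorithm

We minimize $F=f+p$ over $X=X_1\times\dots\times X_m$, where each $X_i$ is a nonempty closed convex subset of a Euclidean space. We assume:

- $\nabla f$ is $L$-Lipschitz on $X$.
- $p(x)=\sum_ip_i(x_i)+q(x)$. Each $p_i$ is convex and continuous on $X_i$, and $q$ is $M$-Lipschitz and convex in each block.
- $F(x^0)-\inf_XF\le\Delta$.

We call $p$ *separable* if $q=0$, and then take $M=0$. Write $(x|w)_i$ for $x$ with its $i$th block replaced by $w$.

Fix radii $r_n\in(0,\infty]$. Cycle $n$ passes through the points
$$z^i=(x^n_1,\dots,x^n_i,x^{n-1}_{i+1},\dots,x^{n-1}_m),\qquad 0\le i\le m.$$
For block $i$ one chooses a surrogate $g_{n,i}$ that majorizes $w\mapsto f((z^{i-1}|w)_i)$ on $X_i$ and has the same value and gradient at $x_i^{n-1}$. On $X_i$, the surrogate is $\rho$-strongly convex, with $0\le\rho\le L_g$, and has an $L_g$-Lipschitz gradient. The new block $x_i^n$ is a feasible point, with optimality gap $\delta_{n,i}\ge0$, of the problem
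$$\min\big\{G_{n,i}(w):=g_{n,i}(w)+p((z^{i-1}|w)_i)\ :\ w\in X_i,\ \|w-x_i^{n-1}\|\le r_n\big\}.\tag{1}$$

Plain BMM has $r_n\equiv\infty$. The constants $L,L_g,\Delta$ are positive, and we assume that $\rho>0$ or that all $r_n$ are finite. Put
$$\delta_n=\sum_i\delta_{n,i},\qquad S=\sum_n\delta_n,\qquad D=(\sqrt{\Delta+S}+\sqrt S)^2,$$
and assume $S<\infty$. For exact steps, $D=\Delta$.

*Cyclic proximal gradient descent with step $1/\tau$* is the case in which each surrogate is the linearization plus $\frac\tau2\|w-x_i^{n-1}\|^2$. These surrogates satisfy the following condition, which we use only where stated.

**(G)** Each surrogate is convex and $L_g$-smooth on the whole block space.

We use two measures of stationarity. The first is the "stationary-Nash" measure of Lyu and Li [1]:
$$V(x)=\sup_{y\in X,\ \|y-x\|\le1}\Big\{-\langle\nabla f(x),y-x\rangle+\sum_i\big[p(x)-p((x|y_i)_i)\big]\Big\}.$$
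The second is the subgradient residual. Let $P$ be $p$ plus the indicator of $X$, and let $\partial_\eta$ denote the $\eta$-subdifferential. For convex $p$, put
$$R_\eta(x)=\operatorname{dist}\big(0,\nabla f(x)+\partial_\eta P(x)\big),\qquad R=R_0.$$
For separable $p$ we have $V\le R_\eta+\eta$, so $R$ is the stronger measure.

### 1.2 What was known

**General surrogates.** The main theorem of [1] gives $V\le\varepsilon$ within

- $O((1+L_g+\rho^{-1})\varepsilon^{-2}\log^2\varepsilon^{-1})$ cycles if $r_n\equiv\infty$;
- $O((1+L_g)\varepsilon^{-2}\log^2\varepsilon^{-1})$ cycles if $r_n=1/(\sqrt n\log n)$.

The implied constants grow polynomially in $m$. The theorem also proves asymptotic stationarity, which for finite radii requires $\sum r_n=\infty$, $\sum r_n^2<\infty$ and $r_{n+1}/r_n=O(1)$. Complexity in the measure $R$ is left open there. A Riemannian version, also with complexity $\widetilde O(\varepsilon^{-2})$, is in [2].

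**Prox-linear surrogates.** For separable $p$ and no trust region, $O(\varepsilon^{-2})$ bounds in the measure $R$ are known [3, 4]. For general $L$-smooth $f$, Theorem 1 of Cai, Song, Wright and Diakonikolas [3] gives $4(\tau+mL^2/\tau)\Delta\varepsilon^{-2}$ cycles. At the best step this is $8\sqrt m\,L\Delta\varepsilon^{-2}$.

**Convex problems.** The same factor $\tau+mL^2/\tau$ appears in Beck and Tetruashvili [5]. For *quadratic* $f$, Sun and Hong [6] and Li et al. [7] replaced $m$ by the squared logarithm of the dimension, using the norm of triangular truncation of matrices [8]. Their bounds for general smooth $f$ remain polynomial in $m$. Whether this gap from gradient descent is intrinsic is the open question discussed in [6].

**Lower bounds.** Oswald [9] showed that a logarithm is necessary for successive over-relaxation on linear systems. The polynomial lower bounds in [10, 11] concern steps set by the blockwise smoothness constants, where $L/\rho$ can itself be of order $m$. They are consistent with our results.

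## 2. Results

Define
$$\kappa_m=\frac{\ln m}{\pi}+3,\qquad \beta_m=\frac1\pi\ln\frac1{\sin(\pi/m)}\quad(m\ge3),\qquad \Lambda=\kappa_mL+2mM.$$
For $m\ge3$, both $\kappa_m$ and $\beta_m$ are positive and equal $\frac1\pi\ln m+O(1)$.

**Theorem 1 (nonlinear triangular truncation).** *Let $\Psi=(\Psi_1,\dots,\Psi_m)$ be an $L$-Lipschitz map from $X$ to its ambient space. For $x,y\in X$ put $z^j=(y_1,\dots,y_j,x_{j+1},\dots,x_m)$. Then, for $z=x$ and for $z=y$,*
$$\sum_{i=1}^m\max_{0\le j\le m}\|\Psi_i(z^j)-\Psi_i(z)\|^2\le\kappa_m^2L^2\|y-x\|^2.$$
*For $m\ge3$, the constant $\kappa_m$ cannot be replaced by a number smaller than $\beta_m$.*

Bounding each summand separately gives $m$ in place of $\kappa_m^2$. This is the source of the factor $m$ in [3, 5].

**Theorem 2 (upper bounds).** *For every run there are numbers $\omega_n\ge\delta_n$, with $\sum_n\omega_n\le D$, for which the following holds. Put*
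$$\ell_n=\min\{\sqrt{2\omega_n/\rho},\ \sqrt m\,r_n\},\qquad \Phi_n=\sqrt{2L_g\omega_n}+\omega_n/r_n+\Lambda\ell_n,$$
*where the first entry of the minimum is $\infty$ if $\rho=0$. Then $\|x^n-x^{n-1}\|\le\ell_n$ and*
$$V(x^{n-1})\le\Phi_n+\omega_n.\tag{2}$$
*If $p$ is separable and (G) holds, then also*
$$R_{\delta_n}(x^n)\le\Phi_n.\tag{3}$$
*Without (G), inequality (3) holds with $\Lambda+L_g$ in place of $\Lambda$. Moreover, for every $N\ge1$:*

*(i) If $r_n\equiv\infty$, some $n\le N$ has $\omega_n\le D/N$ and*
$$\Phi_n\le\big(\sqrt{L_g}+\Lambda/\sqrt\rho\big)\sqrt{2D/N}.$$

*(ii) If $r_n=c/\sqrt n$ with $c>0$, some $n\le N$ has $\omega_n\le2D/N$ and*
$$\Phi_n\le\big(2\sqrt{L_gD}+2D/c+\sqrt{2m}\,\Lambda c\big)/\sqrt N.$$
*For $c^2=D/(\Lambda\sqrt m)$, this is at most $4\sqrt{(L_g+\Lambda\sqrt m)D/N}$.*

So both complexity bounds of [1] hold without the factor $\log^2\varepsilon^{-1}$. For separable $p$ and exact steps we also get $O(\varepsilon^{-2})$ complexity in the measure $R$, with or without a trust region. Section 6 shows that no bound in $R$ is possible for nonseparable $p$. Together these answer the question left open in [1].

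**Theorem 3 (asymptotic stationarity).** *Suppose the iterates are bounded, $\sum_n\min(1,r_n)=\infty$, and either $\rho>0$ or $r_n\to0$. Then $V(x^n)\to0$, and $V=0$ at every limit point.*

*For $\rho=0$, $m\ge3$ and finite nonincreasing radii, the conditions $r_n\to0$ and $\sum r_n=\infty$ are also necessary for this conclusion to hold on all problems.*

**Remark.** Lyu and Li assume compact sublevel sets and only local Lipschitz bounds. Theorems 2 and 3 cover that setting. Their proofs use $L$ and $M$ only on the product of the sets $\{w\in X_i:\operatorname{dist}(w,\{x_i^n\}_{n\ge0})\le1\}$. This product is compact, because $F(x^n)\le F(x^0)+S$ by (7) below.

To state optimality, fix $m,L,L_g,\rho,\Delta$ and a radius schedule. Consider all problems with separable $p$ and all exact runs satisfying (G). Let $\mathcal N(\varepsilon)$ be the supremum, over these, of the first $n\ge1$ with $R(x^n)\le\varepsilon$. Put
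$$C=\limsup_{\varepsilon\downarrow0}\ \varepsilon^2\mathcal N(\varepsilon)/\Delta.$$

**Theorem 4 (sharp complexity).** *Let $m\ge3$.*

*(a) For plain BMM,*
$$\max\{L_g,\ \beta_m^2L^2/\rho\}\le C\le2\big(\sqrt{L_g}+\kappa_mL/\sqrt\rho\big)^2.$$

*(b) For plain BMM with fixed $L$, $L_g$ and $0<\rho\le\min(L,L_g)$,*
$$C=(1+o(1))\,\frac{2L^2\ln^2m}{\pi^2\rho}\qquad(m\to\infty).$$

*(c) Restrict the runs to cyclic proximal gradient descent with step $1/\tau$ and $r_n\equiv\infty$. Then $C\ge2\beta_mL$ for every $\tau>0$, and $C\le(2\kappa_m+4)L$ for $\tau=\kappa_mL$.*

*(d) For $0\le\rho\le L_g$, the infimum of $C$ over all nonincreasing schedules $r_n\in(0,\infty]$ is, up to absolute constant factors,*
$$L_g+\min\{L^2\ln^2m/\rho,\ L\sqrt m\ln m\}.$$
*The schedule may depend on every parameter except $\varepsilon$.*

*All four statements also hold with $V$ in place of $R$.*

Part (d) shows that prescribed radii are not the best remedy for flat surrogates when there are many blocks. Adding $\frac12\kappa_mL\|w-x_i^{n-1}\|^2$ to each convex surrogate gives $C=O(L_g+L\ln m)$ by (a). When $\rho=0$ and $L_g=O(L\ln m)$, this beats every such schedule by a factor of order $\sqrt m$.

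Finally, the logarithmic dependence obtained in [6, 7] for quadratics extends to all smooth convex $f$.

**Corollary 5.** *Let $f$ be convex and $p$ separable, and consider exact plain BMM under (G). Put $K=2(\sqrt{L_g}+\kappa_mL/\sqrt\rho)^2$. For cyclic proximal gradient descent with $\tau=\kappa_mL$, one may take $K=(2\kappa_m+4)L$ instead. If all iterates lie within distance $B$ of the set of minimizers, then*
$$F(x^n)-\min F\le\frac{\max\{\Delta,2KB^2\}}{n+1}.$$
*If $F$ is $\mu$-strongly convex, then $F(x^n)-\min F\le(1+2\mu/K)^{-n}\Delta$.*

## 3. Proof of Theorem 1

The increments of a sweep are orthogonal. Hence the vectors $\Psi(z^j)$ satisfy the hypothesis of the Rademacher–Menshov maximal inequality in Serfling's form [12], with the block index playing the role of the sample point. The link between that inequality and triangular truncation of matrices goes back to [13]. The classical dyadic proof would already give a constant $O(\log m)$. We use a Fourier argument to obtain the sharp coefficient $1/\pi$.

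Assume $x\ne y$, and put
$$u_j=\frac{\Psi(z^j)}{L\|y-x\|},\qquad a_l=\frac{\|y_l-x_l\|^2}{\|y-x\|^2}.$$
Set $u_j=u_0$ for $j<0$, $u_j=u_m$ for $j>m$, and $a_l=0$ for $l\notin\{1,\dots,m\}$. Then $\|u_{j+k}-u_j\|^2\le a_{j+1}+\dots+a_{j+k}$ and $\sum_l a_l=1$. Therefore
$$\sum_{j\in\mathbb Z}\|u_{j+k}-u_j\|^2\le k\qquad(k\ge1).\tag{4}$$

**Step 1: reduction to a scalar kernel.** All integrals are over $\theta\in[-\pi,\pi]$ with respect to $d\theta/2\pi$. Complexify the space and put
$$W=\sum_{l=1}^m(u_l-u_{l-1})e^{-\mathrm il\theta},\qquad E_k=\sum_{l=1}^ke^{\mathrm il\theta},\qquad s=|\sin(\theta/2)|.$$
Then $u_{j+k}-u_j=\int e^{\mathrm ij\theta}E_kW$. The Fejér kernel
$$\varphi_k=\frac{|E_k|^2}k=\frac{\sin^2(k\theta/2)}{ks^2}$$
has integral $1$. Parseval's identity and (4) give $\int\varphi_k\|W\|^2\le1$. By Cauchy–Schwarz,
$$\int\varphi_k\|W\|\le1\qquad(k\ge1).\tag{5}$$

Let $\Gamma=\frac1m\sum_{k=m}^{2m-1}E_k$. For $0\le j\le m$ and $k\ge m$ we have $u_{j+k}=u_m$, so $u_m-u_j=\int e^{\mathrm ij\theta}\Gamma W$. Taking the $i$th block gives
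$$\max_j\|(u_m-u_j)_i\|\le\int|\Gamma|\,\|W_i\|.$$
By Minkowski's integral inequality,
$$\Big(\sum_i\max_j\|(u_m-u_j)_i\|^2\Big)^{1/2}\le\int|\Gamma|\,\|W\|.$$
In view of (5), it suffices to majorize $|\Gamma|$ by a nonnegative combination of Fejér kernels of total weight at most $\kappa_m$.

**Step 2: the majorant.** The bound $|E_k|\le k$ and summation of the geometric series give
$$|\Gamma|\le\frac{3m}2,\qquad|\Gamma|\le\frac1{2s}+\frac1{2ms^2}.$$
The Fourier series $|\sin t|=\frac8\pi\sum_{k\ge1}\frac{\sin^2kt}{4k^2-1}$ gives
$$\frac1{2s}=\sum_{k\ge1}c_k\varphi_k,\qquad c_k=\frac{4k}{\pi(4k^2-1)}.$$
Since $\sum_{k>m}(4k^2-1)^{-1}=1/(4m+2)$, the terms with $k>m$ contribute at most $1/(\pi ms^2)$. As $\frac12+\frac1\pi<1$, we obtain
$$|\Gamma|\le\sum_{k=1}^mc_k\varphi_k+\min\Big\{\frac{3m}2,\frac1{ms^2}\Big\}.\tag{6}$$

Put $t=\sqrt{2/3}/m$ and $\alpha=(1-t)/(1+t)$. The minimum in (6) is at most the harmonic mean of its two entries, which equals $\sqrt6\,t/(t^2+s^2)$. Another geometric summation gives
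$$\sum_{k\ge1}(1-\alpha)^2k\alpha^{k-1}\varphi_k=\frac{1-\alpha^2}{|1-\alpha e^{\mathrm i\theta}|^2}=\frac t{t^2+(1-t^2)s^2}\ge\frac t{t^2+s^2}.$$
The weights on the left sum to $1$.

For $k\ge2$ we have $\pi c_k\le1/(k-\frac12)\le\ln\frac k{k-1}$. The total weight of the majorant is therefore at most
$$\frac1\pi\Big(\frac43+\ln m\Big)+\sqrt6<\kappa_m.$$
This proves the case $z=y$. The argument used only (4), so reversing $u_0,\dots,u_m$ proves the case $z=x$. Sharpness is shown in Section 5.1. ∎

## 4. Upper bounds

### 4.1 Proof of Theorem 2

Fix a cycle $n$. Write $x=x^{n-1}$, $y=x^n$, $d=y-x$ and $r=r_n$, and drop $n$ from $g_{n,i}$ and $G_{n,i}$. Let $y_i^*$ be an exact solution of (1), and put
$$h_i=G_i(x_i)-G_i(y_i^*)\ge0,\qquad H_n=\sum_ih_i,\qquad\omega_n=(\sqrt{H_n}+\sqrt{\delta_n})^2.$$

**Descent and step length.** Majorization gives $F(z^{i-1})-F(z^i)\ge G_i(x_i)-G_i(y_i)=h_i-\delta_{n,i}$. Summing over $i$,
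$$H_n\le F(x^{n-1})-F(x^n)+\delta_n.\tag{7}$$
Thus $\sum_n H_n\le\Delta+S$. The triangle inequality in $\ell^2$ then gives $\sum_n\omega_n\le D$.

Strong convexity gives $\frac\rho2\|x-y^*\|^2\le H_n$ and $\frac\rho2\|y-y^*\|^2\le\delta_n$. Together with the radius constraint, these yield
$$\|d\|\le\ell_n,\qquad\|x-y^*\|\le\ell_n.\tag{8}$$

**Proof of (2).** As in [1], we compare with a short feasible step. Let $x+u\in X$, $\|u\|\le1$ and $0<t\le\min(1,r)$. Write $\psi_i(w)=p((z^{i-1}|w)_i)$. The point $x_i+tu_i$ is feasible in (1). Smoothness of $g_i$ and convexity of $\psi_i$ give
$$h_i\ge t\big[-\langle\nabla_if(z^{i-1}),u_i\rangle+\psi_i(x_i)-\psi_i(x_i+u_i)\big]-\tfrac12L_gt^2\|u_i\|^2.$$
So the sum over $i$ of the brackets is at most $H_n/t+L_gt/2$. Take $t=\min\{1,r,\sqrt{2H_n/L_g}\}$, or let $t\downarrow0$ if $H_n=0$. This bounds the sum by
$$H_n+H_n/r+\sqrt{2L_gH_n}.$$

Now replace $z^{i-1}$ by $x$ in every bracket. By Theorem 1 and Cauchy–Schwarz, the gradient terms change by at most $\kappa_mL\|d\|$ in total. The separable terms do not change. The terms involving $q$ change by at most $2M\|d\|$ per block. Taking the supremum over $u$ and using (8) proves (2).

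**Proof of (3).** Let $P_i$ be $p_i$ plus the indicator of $X_i$. The centre of the trust region lies in $\operatorname{dom}P_i$, so the subdifferential sum rule applies to the first-order condition for (1). It gives $\xi_i\in\partial P_i(y_i^*)$ and $\nu_i\ge0$ with
$$\nabla g_i(y_i^*)+\xi_i+\nu_i(y_i^*-x_i)=0,\tag{9}$$
where $\nu_i=0$ unless $\|y_i^*-x_i\|=r$.

Put $B_i=g_i(x_i)-g_i(y_i^*)-\langle\nabla g_i(y_i^*),x_i-y_i^*\rangle\ge0$. By (9) and the subgradient inequality,
$$h_i\ge B_i+\nu_i\|y_i^*-x_i\|^2.$$
Hence $\nu_i\|y_i^*-x_i\|\le h_i/r$. Under (G), the standard inequality for smooth convex functions also gives
$$\|\nabla g_i(x_i)-\nabla g_i(y_i^*)\|^2\le2L_gB_i\le2L_gh_i.$$

Next we transfer $\xi_i$ to the inexact point $y_i$. Since $y_i$ lies in the trust region, $\nu_i\langle y_i^*-x_i,y_i-y_i^*\rangle\le0$. Convexity of $g_i$ and (9) therefore give
$$\delta_{n,i}\ge P_i(y_i)-P_i(y_i^*)-\langle\xi_i,y_i-y_i^*\rangle.$$
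Combined with $\xi_i\in\partial P_i(y_i^*)$, this shows that $\xi_i\in\partial_{\delta_{n,i}}P_i(y_i)$. Hence $\xi\in\partial_{\delta_n}P(y)$.

Finally, $\nabla g_i(x_i)=\nabla_if(z^{i-1})$, so
$$\nabla_if(y)+\xi_i=\big[\nabla_if(y)-\nabla_if(z^{i-1})\big]+\big[\nabla g_i(x_i)-\nabla g_i(y_i^*)\big]-\nu_i(y_i^*-x_i).$$
Stack these identities over $i$. The first term has norm at most $\kappa_mL\ell_n$, by Theorem 1. The second has norm at most $\sqrt{2L_gH_n}$, and the third at most $H_n/r$. This proves (3). Without (G), bound the second term by $L_g\ell_n$, using (8).

**The rates.** For (i), choose $n\le N$ with $\omega_n\le D/N$.

For (ii), choose $n\in(N/2,N]$ with $\omega_n\le2D/N$, and use $c/\sqrt N\le r_n\le c\sqrt{2/N}$. The last assertion follows from Cauchy–Schwarz, since $2^2+(2+\sqrt2)^2<16$. ∎

### 4.2 Cyclic proximal gradient descent

Let $p$ be separable, the steps exact, $r_n\equiv\infty$ and $\tau=\kappa_mL$. We claim that
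$$R(x^n)^2\le(2\kappa_m+4)L\,\big(F(x^{n-1})-F(x^n)\big).\tag{10}$$

Put $w_i=\nabla_if(y)-\nabla_if(z^{i-1})$. By (9), $R(y)\le\|w-\tau d\|$. By Theorem 1, $\|w\|\le\kappa_mL\|d\|$.

Each of $\langle\nabla f(y),d\rangle$ and $\sum_i\langle\nabla_if(z^{i-1}),d_i\rangle$ is within $\frac L2\|d\|^2$ of $f(y)-f(x)$. Hence $\langle w,d\rangle\ge-L\|d\|^2$, and
$$R(y)^2\le(2\kappa_m^2+2\kappa_m)L^2\|d\|^2.$$

In block $i$, the function $G_i$ decreases by at least $\frac\tau2\|d_i\|^2$. At the new point it exceeds the objective by at least $\frac{\tau-L}2\|d_i\|^2$. Therefore
$$F(x)-F(y)\ge(\kappa_m-\tfrac12)L\|d\|^2.$$
Since $2\kappa^2+2\kappa\le(2\kappa+4)(\kappa-\frac12)$ for $\kappa\ge2$, (10) follows.

### 4.3 Proof of Corollary 5

Let $\Delta_n=F(x^n)-\min F$. By (3) and (7), or by (10),
$$R(x^n)^2\le K(\Delta_{n-1}-\Delta_n).$$
Strong convexity gives $2\mu\Delta_n\le R(x^n)^2$, which proves the linear rate.

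Convexity gives $\Delta_n\le B\,R(x^n)$. We may assume $B>0$, and then $\Delta_n+\Delta_n^2/(KB^2)\le\Delta_{n-1}$. Put $b=\max\{\Delta,2KB^2\}$. If $\Delta_n>b/(n+1)$ for some $n\ge1$, then
$$\Delta_{n-1}>\frac{b(n+3)}{(n+1)^2}\ge\frac bn.$$
Descending to $n=0$ contradicts $\Delta_0\le b$. ∎

## 5. Lower bounds

We construct a function on which the iterates move along a straight line at constant speed. The full gradient is large, but each block sees only a small partial gradient at the moment it is updated. The matrices are discrete Hilbert transforms, the classical source of lower bounds for triangular truncation (compare [8, 9, 13]).

### 5.1 A circulant matrix

Each block is $\mathbb C\cong\mathbb R^2$, and the inner product on $\mathbb C^m$ is $\langle x,y\rangle=\operatorname{Re}x^*y$. Let $\zeta=e^{2\pi\mathrm i/m}$ and $\mathbf e=m^{-1/2}(1,\dots,1)$. Given real numbers $\lambda_1,\dots,\lambda_{m-1}$, define
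$$A_{jl}=a_{j-l},\qquad a_l=\frac1m\sum_{k=1}^{m-1}\lambda_k\zeta^{kl}.$$
Then $A$ is Hermitian, $A\mathbf e=0$, and $\|A\|=\max_k|\lambda_k|$. Let $T$ be the strictly lower triangular part of $A$.

For $1\le k\le m-1$,
$$\frac1m\sum_{l=0}^{m-1}(m-l)\zeta^{kl}=\frac1{1-\zeta^k}=\frac12+\frac{\mathrm i}2\cot\frac{\pi k}m.$$
Since $\mathbf e^*(T+a_0I)\mathbf e=\frac1m\sum_{l=0}^{m-1}(m-l)a_l$, it follows that
$$\mathbf e^*T\mathbf e=-\frac{a_0}2+\mathrm i\beta,\qquad\beta:=\frac1{2m}\sum_{k=1}^{m-1}\lambda_k\cot\frac{\pi k}m.\tag{11}$$

For the choice $\lambda_k=L'\operatorname{sgn}(m-2k)$ with $L'>0$, we get
$$a_0=0,\qquad\beta=\frac{L'}m\sum_{1\le k<m/2}\cot\frac{\pi k}m\ge\frac{L'}m\int_1^{m/2}\cot\frac{\pi t}m\,dt=L'\beta_m.\tag{12}$$

To see that Theorem 1 is sharp, take $L'=L$, $\Psi=A$, $x=0$ and $y=\mathbf e$. The vector $(\Psi_i(z^{i-1})-\Psi_i(x))_i$ equals $T\mathbf e$, whose norm is at least $\beta_mL$.

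### 5.2 The hard instance

**Lemma 6.** *Suppose $\|A\|<L$ and $|a_0|<\tau$. Put $\gamma=\tau-a_0/2$ and $b=-(T+\tau I)\mathbf e$. Then $\|b\|^2\ge\gamma^2+\beta^2$. For every small $\varepsilon>0$ there is a problem with $p=0$, compact $X$, $L$-smooth $f$ and initial gap at most $\Delta$, with these properties:*

1. *The prox-linear surrogates with parameter $\tau$ are majorants at every point.*
2. *Cyclic proximal gradient descent with step $1/\tau$ has $V(x^n)=R(x^n)>\varepsilon$ for all $n\le N$, where*
$$N=(1+o(1))\frac{\|b\|^2}\gamma\,\frac\Delta{\varepsilon^2}\qquad(\varepsilon\downarrow0).$$
3. *Every block step in these $N$ cycles has length $(1+\varepsilon)\varepsilon/(\|b\|\sqrt m)$.*

*Proof.* By (11), $\mathbf e^*b=-(\gamma+\mathrm i\beta)$. This gives the bound on $\|b\|$, and also $\langle\mathbf e,b\rangle=-\gamma$.

*The function.* Let $\Pi x=x-\langle\mathbf e,x\rangle\mathbf e$, a real-linear orthogonal projection. Since $A\mathbf e=0$, we have $\Pi A\Pi=A$. Fix a smooth $\phi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $0<\eta\le1$ define
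$$\chi(y)=\phi\big(\eta\ln(\|y\|/2)\big),\qquad Q(y)=\chi(y)\big(\langle b,y\rangle+\tfrac12\langle Ay,y\rangle\big),$$
with $\chi(0)=1$, and put
$$f_1(x)=-\gamma\langle\mathbf e,x\rangle+Q(\Pi x).$$
The function $Q$ is smooth and compactly supported. On the tube $\|\Pi x\|<2$,
$$f_1(x)=\langle b,x\rangle+\tfrac12\langle Ax,x\rangle.\tag{13}$$

The derivatives of $\chi$ vanish for $\|y\|<2$. For $\|y\|\ge2$ we have $\|\nabla\chi\|=O(\eta/\|y\|)$ and $\|\nabla^2\chi\|=O(\eta/\|y\|^2)$. In that region the quadratic factor of $Q$ is $O(\|y\|^2)$ and its gradient is $O(\|y\|)$. The product rule gives
$$\sup_x\|\nabla^2f_1(x)-\chi(\Pi x)A\|=O(\eta).$$
Fix $\eta$ so small that, everywhere, $\|\nabla^2f_1\|\le L$ and every diagonal block of $\nabla^2f_1$ has norm at most $\tau$. This choice does not depend on $\varepsilon$.

*Scaling.* Put $\sigma=(1+\varepsilon)\varepsilon/\|b\|$ and $f(x)=\sigma^2f_1(x/\sigma)$. The Hessian bounds are unchanged, which proves property 1. Let $x^0=0$ and
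$$N=\Big\lfloor\frac{\Delta-\gamma\sigma\sqrt m-\sigma^2\sup|Q|}{\gamma\sigma^2}\Big\rfloor,\qquad X_i=\Big\{w\in\mathbb C:|w|\le\frac{\sigma N}{\sqrt m}+1\Big\}.$$
This $N$ has the stated asymptotics. On $X$ we have $\langle\mathbf e,x\rangle\le\sigma N+\sqrt m$. Hence $f\ge-\Delta$ on $X$, while $f(0)=0$.

*The trajectory.* We show by induction that $x^n=n\sigma\mathbf e$ for $n\le N$. Suppose that the point just before block $i$ is updated in cycle $n$ is
$$z^{i-1}=\sigma\big((n-1)\mathbf e+(\mathbf e_1,\dots,\mathbf e_{i-1},0,\dots,0)\big).$$
Then $\|\Pi z^{i-1}/\sigma\|\le1$, so (13) gives
$$\nabla_if(z^{i-1})=\sigma(b+T\mathbf e)_i=-\sigma\tau\mathbf e_i.$$
The update therefore adds $\sigma\mathbf e_i$ to block $i$, and the result is feasible. This completes the induction and proves property 3.

For $n\le N$, the unit ball about $x^n$ lies in $X$, and $\nabla f(x^n)=\sigma b$. Thus $V(x^n)=R(x^n)=\sigma\|b\|>\varepsilon$. ∎

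### 5.3 Proof of Theorem 4

The upper bounds follow from Theorem 2 and from summing (10). They also hold for $V$, because $V\le R$. The lower bounds below apply to both measures.

**(a) and (c).** Apply Lemma 6 to the matrix in (12), and let $L'\uparrow L$. The runs with step $1/\tau$ force
$$C\ge\tau+\beta_m^2L^2/\tau.$$
Taking $\tau=L_g$ and $\tau=\rho$ proves (a). The right side is always at least $2\beta_mL$, which proves (c).

**(b).** Fix $0<\rho'<\rho$ and $\rho'<L'<L$, and put $J=\lceil m(1-\rho'/L')/2\rceil$. Take $\lambda_k=-L'$ for $k\ge m-J$, and $\lambda_k=L'$ otherwise. As $m\to\infty$,
$$a_0=\frac{L'(m-1-2J)}m\to\rho'.$$
For large $m$ we have $J<m/2$. Using $\sum_{k=1}^{m-1}\cot(\pi k/m)=0$, we get
$$\beta=\frac{L'}m\sum_{k=1}^J\cot\frac{\pi k}m\ge\frac{L'}\pi\ln\frac{\sin(\pi J/m)}{\sin(\pi/m)}=\frac{L'}\pi\ln m-O(1).$$
Lemma 6 with $\tau=\rho$ now gives
$$\liminf_{m\to\infty}\frac C{\ln^2m}\ge\frac{L'^2}{\pi^2(\rho-\rho'/2)}.$$
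Let $L'\uparrow L$ and then $\rho'\uparrow\rho$. The limit matches the upper bound in (a).

**(d).** First consider the linear problem $f(x)=-2\varepsilon x_1$, with $X_1=[-1,\Delta/(2\varepsilon)]$, all other $X_i=\{0\}$, and $x^0=0$. Use prox-linear surrogates with parameter $L_g$. In cycle $k$, the first block advances by at most $\min(r_k,2\varepsilon/L_g)$. Both measures equal $2\varepsilon$ while $x_1\le\Delta/(2\varepsilon)-1$. Hence
$$\frac\Delta{2\varepsilon}-1\le\sum_{k\le\mathcal N(\varepsilon)}\min(r_k,2\varepsilon/L_g).\tag{14}$$
In particular, $C\ge L_g/4$.

Put $\bar\beta=\beta_mL/2$. It remains to show that
$$C\ge\min\{\bar\beta^2/\rho,\ \bar\beta\sqrt m/8\}.$$
Suppose $C<K<\bar\beta^2/\rho$, where the last quantity is $\infty$ if $\rho=0$. Choose $\tau\in[\rho,L_g]$ with $\tau>0$ and $K<\bar\beta^2/\tau$. Put $\varepsilon_n=\sqrt{K\Delta/n}$. Since $C<K$, we have $\mathcal N(\varepsilon_n)\le n$ for all large $n$.

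Apply Lemma 6 with $\varepsilon=\varepsilon_n$ and the matrix in (12) for $L'=L/2$. Its horizon $N$ exceeds $n$ when $n$ is large. Suppose $r_n$ were at least the step length in that lemma. The radii are nonincreasing, so they would not alter the first $n$ cycles. This would contradict $\mathcal N(\varepsilon_n)\le n$. Therefore
$$r_n\le\frac{2\varepsilon_n}{\bar\beta\sqrt m}=\frac2{\bar\beta\sqrt m}\sqrt{\frac{K\Delta}n}\qquad\text{for all large }n.$$

Insert this into (14) with $\varepsilon=\varepsilon_n$, and bound the finitely many initial terms by $2\varepsilon_n/L_g$. Since $\sum_{k\le n}k^{-1/2}\le2\sqrt n$,
$$\frac\Delta{2\varepsilon_n}-1\le O(\varepsilon_n)+\frac{4K\Delta}{\bar\beta\sqrt m\,\varepsilon_n}.$$
Letting $n\to\infty$ gives $K\ge\bar\beta\sqrt m/8$. Now let $K\downarrow C$. ∎

## 6. Asymptotic stationarity and the nonseparable case

### Proof of Theorem 3

**Continuity of $V$.** The expression maximized in the definition of $V$ is uniformly continuous in $(x,y)$ on bounded subsets of $X\times X$. Let $x,x'\in X$ with $\|x-x'\|=h$, and let $y$ be admissible for $x$. Then $y'=x'+(y-x')/(1+h)$ is admissible for $x'$, and $\|y'-y\|\le h$. Hence $V$ is uniformly continuous on bounded subsets of $X$.

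**Sufficiency.** We use a crossing argument, as in [1] and in classical trust-region theory. We have $\omega_n\to0$, and the hypotheses give $\ell_n\to0$. By (2),
$$V(x^{n-1})\le\omega_n/r_n+o(1).$$

Fix $\varepsilon>0$ and let $I=\{n:V(x^{n-1})>\varepsilon\}$. Every large $n\in I$ satisfies $r_n\le2\omega_n/\varepsilon$. Therefore
$$\sum_{k\in I,\ k\ge n}r_k\to0\qquad(n\to\infty).$$
Since $\sum_n\min(1,r_n)=\infty$, infinitely many indices lie outside $I$. For $n\in I$, let $n'$ be the next such index. Then $V(x^{n'-1})\le\varepsilon$, and
$$\|x^{n'-1}-x^{n-1}\|\le\sqrt m\sum_{k\in I,\ k\ge n}r_k\to0.$$
Uniform continuity gives $\limsup_nV(x^n)\le\varepsilon$. Hence $V(x^n)\to0$, and by continuity $V$ vanishes at every limit point.

**Necessity.** If $\sum r_n<\infty$, the iterates cannot approach the minimizer of a nonconstant linear function on a sufficiently long interval.

If $\inf_nr_n\ge2a>0$, we use a box version of Powell's example [14]. Take
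$$f(x)=-(x_1x_2+x_2x_3+x_3x_1)\quad\text{on }[-a,a]^3,$$
with any further blocks fixed. The block restrictions of $f$ are affine; use them as the surrogates. Start at $x^0=a(-1,1,-1)$ and flip each coordinate in turn. Each partial derivative is zero at the moment its block is updated, so every flip solves (1) exactly. Thus $x^n=(-1)^nx^0$ is a valid run. But $x_2^0=a$ and $\partial_2f(x^0)=2a>0$, so $V(x^n)=V(x^0)>0$ for all $n$. ∎

### No bound in $R$ holds for nonseparable $p$

Take $X=\mathbb R^2$, $f=0$ and
$$p(x)=|2x_1-x_2|+|2x_2-x_1|.$$
Use exact steps, $r_n\equiv\infty$, and the surrogates $\frac12(w-x_i^{n-1})^2$. All the assumptions of [1] hold.

From the point $(a,a/2)$ with $0<a\le1$, the first block moves to $a/4$, because
$$0\in-\tfrac{3a}4+[-2,2]-1.$$
By symmetry, the second block then moves to $a/8$. So $x^n=4^{-n}(1,\frac12)$ is a run, and it converges to the global minimizer.

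At every iterate, however,
$$\partial p(x^n)=\{(2,-1)+t(-1,2):|t|\le1\},$$
so $R(x^n)\ge1$ for all $n$. Separability therefore cannot be dropped from (3). For nonseparable $p$, the bound (2) still gives $O(\varepsilon^{-2})$ complexity in the measure $V$. We do not claim that the term $2mM$ in that bound is sharp.
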